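# The CM class number one problem in genus 2, by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kılıçer and Streng proved, using a large computer search, that exactly 63 non-normal and 20 cyclic quartic CM fields have CM class number one. We give a short proof that the list is complete, and the proof needs no computer. In the non-normal case we enumerate only the pairs of real quadratic subfields of a field and its reflex. Legendre symbols leave 59 pairs, and for each pair one small Weil number determines the field.

## 1. Introduction

Let $K$ be a non-biquadratic quartic CM field, with CM type $\Phi$ and reflex $(K^r,\Phi^r)$. It has *CM class number one* if for every fractional ideal $\mathfrak b$ of $K^r$ there is $\tau\in K$ with
$$N_{\Phi^r}(\mathfrak b)=(\tau),\qquad \tau\bar\tau=N\mathfrak b. \tag{1}$$
This property does not depend on $\Phi$.

**Theorem.** *Up to isomorphism, exactly 63 non-normal and exactly 20 cyclic quartic CM fields have CM class number one. They are the fields of* [BS, Tables 1a, 1b, 2b].

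**Previous results.** Murabayashi and Umegaki [MU] treated the curves defined over $\mathbf Q$. Bouyer and Streng [BS, Theorem 1.1] gave, for each of the 83 fields, curves with CM by $\mathcal O_K$ defined over the reflex field. By the first main theorem of complex multiplication [Sh, §15.3], these fields have CM class number one. They left open whether there are others.

Kılıçer and Streng [KS] proved that there are none, and theirs is the only proof I know. It uses a table of 19 ramification types, constructs candidate fields with $d_K/d_F$ up to $3\cdot10^{10}$, and tests their ideals and class groups. The arXiv version reports running times of under 25 and under 4 core-weeks for the two cases. Related class number problems were solved by computer in [LO] and [LYK].

**What is new.** We take the known examples from [BS] and give a new proof that there are at most $63+20$ fields.

* A small-prime condition (Proposition 5) involves only the two real quadratic subfields. So the other ramified primes need never be enumerated.
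* The trace of a single Weil number then lists all possible fields. No ideal, unit or class group of a quartic field is computed.
* One analytic inequality covers both Galois types, and is sharp enough for hand calculation.

No result of [KS], and no earlier classification, is used. Three finite calculations remain, recorded in Tables 1–3. They were done by hand, without machine checking.

**Borrowed ideas.** Lemma 1 and the idea of comparing ramification in $K$ and $K^r$ come from [KS], and from Murabayashi [M] in the cyclic case. We reprove them, with three inertia types in place of the table. Excluding fields by small split primes goes back to [L1, LO]. Section 5 follows the method of Hecke and Louboutin [L3].

## 2. Notation and standard facts

The field $\mathbf Q(\zeta_5)$ is on the list, so we exclude it until the final count. Let $F,F^r$ be the real quadratic subfields of $K,K^r$, with discriminants $d,d'$. Let $\mathfrak d$ be the discriminant of $K/F$, and put $h^-=h_K/h_F$. Let $M$ be the normal closure of $K$, and $M^+$ its maximal real subfield. We write $\chi_k$ for the quadratic character of discriminant $k$, and $\omega(m)$ for the number of primes dividing $m$.

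We use the following standard facts [Sh, §8], [W, Ch. 4], [L1].

If $K$ is cyclic, then $K^r=K$. Otherwise $M/\mathbf Q$ is dihedral of degree 8, and $K,K^r$ are the fixed fields of two non-conjugate reflections. If $K=F(\sqrt{-\delta})$, then $F^r=\mathbf Q(\sqrt{N\delta})$. We have
$$N_\Phi(\mathfrak a\bar{\mathfrak a})=(N\mathfrak a),\qquad N_{\Phi^r}N_\Phi(\mathfrak a)=N\mathfrak a\cdot\mathfrak a/\bar{\mathfrak a},\tag{2}$$
and likewise with $K$ and $K^r$ exchanged.

We have $\mathcal O_K^\times=\mathcal O_F^\times$. The function $L=\zeta_K/\zeta_F=\zeta_{K^r}/\zeta_{F^r}$ is entire, has conductor $d\,N\mathfrak d$, and satisfies
$$L(1)=2\pi^2h^-/\sqrt{d\,N\mathfrak d}.\tag{3}$$
In particular $K$ and $K^r$ have the same relative class number.

For a positive fundamental discriminant $k>1$, Ramaré [R] and Louboutin [L4] proved
$$L(1,\chi_k)\le B(k):=\begin{cases}(\log k)/2&\text{if }\chi_k(2)=1,\\(\log k+1.39)/4&\text{if }\chi_k(2)=0,\\(\log k+2.82)/6&\text{if }\chi_k(2)=-1.\end{cases}$$
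Louboutin [L2] also proved that if $L(\beta,\chi_k)=0$ with $\frac12<\beta<1$, then
$$L(1,\chi_k)\le(1-\beta)(\log k)^2/8.\tag{4}$$

**From now on, $K$ has CM class number one.**

## 3. Ramification

Call an ideal *ambiguous* if it is fixed by complex conjugation. Let $t$ and $t^r$ be the numbers of finite primes ramified in $K/F$ and $K^r/F^r$.

**Lemma 1.**

(a) *Every ideal class of $K$ or $K^r$ contains an ambiguous ideal. Moreover $h^-=2^{t-1}$ and $t=t^r$.*

(b) *If a prime of $F^r$ of prime norm $l$ ramifies in $K^r$, then $F=\mathbf Q(\sqrt l)$.*

*Proof.* (a) By (1) and (2), every ideal $\mathfrak a$ of either field satisfies $\mathfrak a/\bar{\mathfrak a}=(\beta)$ with $\beta\bar\beta=1$. By Hilbert 90 we have $\beta=\gamma/\bar\gamma$, and then $\gamma^{-1}\mathfrak a$ is ambiguous.

The ambiguous ideals of $K$, modulo the principal ideals of $F$, form a group of order $2^th_F$. If $(\gamma)$ is ambiguous, then $\bar\gamma/\gamma$ is a real unit of absolute value 1, so $\bar\gamma=\pm\gamma$. Both signs occur, and the sign depends only on the ideal. Hence exactly two elements of this group are principal in $K$, and $h^-=2^{t-1}$. The same argument applies to $K^r$, so $t=t^r$.

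(b) Apply (1) to the ambiguous prime of norm $l$. As above, $\bar\tau=\pm\tau$, so $\tau^2=\pm l$. The only quadratic subfield of $K$ is $F$. ∎

**Proposition 2.** *Let $K$ be non-normal. Then $F=\mathbf Q(\sqrt p)$ and $F^r=\mathbf Q(\sqrt q)$ for primes $p\neq q$, and the following hold.*

(a) *The prime $p$ splits in $F^r$, the prime $q$ splits in $F$, and $K^r/F^r$ is unramified above $q$. If $p$ is odd, then $K/F$ is unramified above $p$.*

(b) *Every other prime ramified in $M$ is inert in $F^r$ and does not split in $F$.*

(c) *We have $N\mathfrak d=d'm^2$ and $h^-=2^{\omega(m)}$ for an integer $m\geq1$. If $d$ is odd, then $m$ is odd or divisible by 4.*

*Proof.* Let $V$ and $V^r$ be the Klein four-groups fixing $F$ and $F^r$. Let $l$ be a prime ramified in $M$, with inertia group $I$, and let $t_l,t_l^r$ be its contributions to $t,t^r$. There are three possibilities.

* **A.** $I$ is generated by a reflection in $V$. The decomposition group centralises $I$, so it lies in $V$. Thus $l$ splits in $F$ and ramifies in $F^r$, and $(t_l,t_l^r)=(1,0)$.
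* **B.** $I$ is generated by a reflection in $V^r$. Symmetrically, $(t_l,t_l^r)=(0,1)$.
* **C.** $I$ contains complex conjugation. Then all primes above $l$ ramify in both $K/F$ and $K^r/F^r$.

By Lemma 1(b), unless $F=\mathbf Q(\sqrt l)$, the prime $l$ is either of type A, or of type C and inert in $F^r$. In both cases $t_l\ge t_l^r$. For every $l$ we have $t_l^r-t_l\le1$, and equality requires $l$ to split in $F^r$.

Since $F^r\ne F$, some prime $q$ ramified in $F^r$ has $F\ne\mathbf Q(\sqrt q)$. It is of type A, so it contributes 1 to $t-t^r=0$. This can be cancelled only by a prime $p$ that splits in $F^r$ and has $F=\mathbf Q(\sqrt p)$. All remaining primes must then have $t_l=t_l^r$. This proves (b), and shows that $q$ is the only prime ramified in $F^r$.

If $p$ is odd, its inertia group is cyclic and lies in $V^r$ but not in $V$. So $p$ is of type B, which completes (a).

The quotient $N\mathfrak d/d'$ is a rational square, because $F^r=\mathbf Q(\sqrt{N\delta})$. Exactly one prime above $q$ divides $\mathfrak d$, and its completion is $\mathbf Q_q$. Its exponent is odd, so it is 1 for odd $q$ and 3 for $q=2$. Thus $N\mathfrak d=d'm^2$ with $q\nmid m$. No prime dividing $m$ splits in $F$, so $t=1+\omega(m)$. Finally, if $d$ is odd and $m$ is even, then 2 is inert in $F$ and wildly ramified in $K/F$, so $4\mid m$. ∎

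Consequently the unordered pair $\{d,d'\}$ is **admissible**, in the following sense. It consists of a prime $r\equiv1\pmod 4$ and a discriminant $u$ with $\chi_u(r)=1$, where $u$ is one of:

* the number 8;
* a prime $\equiv1\pmod4$;
* four times a prime $\equiv3\pmod4$, in which case $r\equiv5\pmod 8$.

## 4. Small Weil numbers

The next lemma holds for every non-biquadratic quartic CM field.

**Lemma 3.** *Let $\tau\in K\setminus F$ have $\tau\bar\tau=n\in\mathbf Q$ and $a=\tau+\bar\tau\in\mathcal O_F$. Write $a=(x+w\sqrt d)/2$ and $\delta=4n-a^2$. Then*
$$K=F(\sqrt{-\delta}),\qquad xw\ne0,\qquad |x|+|w|\sqrt d<4\sqrt n.$$

*Proof.* The element $\delta=-(\tau-\bar\tau)^2$ is totally positive. This gives the first and third claims. If $xw=0$, then $\delta\in\mathbf Q$ and $K$ is biquadratic. ∎

If $K^r$ has a prime of prime norm $l\nmid d$, then (1) supplies such a $\tau$ with $n=l$. Indeed, $\tau$ is integral, and it is not real because $\sqrt l\notin F$.

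For the rest of this section $K$ is non-normal. Suppose $l$ is inert in $F$ and split in $F^r$. By Proposition 2 it is unramified in $M$. Its Frobenius is a reflection in $V^r$, so $K^r$ has a prime of norm $l$. Therefore
$$\chi_d(l)=-1,\ \ \chi_{d'}(l)=1\quad\Longrightarrow\quad\text{Lemma 3 applies with }n=l.\tag{5}$$

**Lemma 4.** *For each ideal $\mathfrak l$ of $K$ there are $\tau\in K^r$ and $\nu\in\{1,2\}$ with*
$$(\nu\tau^2)=N_\Phi(\mathfrak l)^2,\qquad \nu\tau\bar\tau=N\mathfrak l.$$
*If $d$ is odd, one can take $\nu=1$, so $K^r$ also has CM class number one.*

*Proof.* Write $\mathfrak l=\gamma\mathfrak a$ with $\mathfrak a$ ambiguous. By Proposition 2, a prime dividing $\mathfrak d$ has norm $q$, a square, or 2, where the last alternative is needed only for even $d$. Hence $N\mathfrak a=\nu b^2$ with $b\in F^r$. By (2) we have $N_\Phi(\mathfrak a)^2=(\nu b^2)$. Take $\tau=bN_\Phi(\gamma)$. ∎

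**Proposition 5.** *For both orderings $(u,v)$ of $\{d,d'\}$ and every prime $l$,*
$$\chi_u(l)=-1,\ \ \chi_v(l)=1\quad\Longrightarrow\quad16\,l>(1+\sqrt u)^2.\tag{S}$$

*Proof.* For $u=d$ this follows from (5). For $u=d'$, the same Frobenius argument gives a prime $\mathfrak l$ of $K$ of norm $l$. Take $\tau$ and $\nu$ from Lemma 4.

The element $\tau$ is not real, since otherwise $l=\nu\tau^2$ would ramify in $F^r$. The number $\sqrt\nu\,(\tau+\bar\tau)$ is integral. If $\nu=2$, then $d$ is even, so 2 is unramified in $F^r$. In either case $\tau+\bar\tau$ is integral. Now apply Lemma 3 to $K^r$ with $n=l/\nu$. ∎

## 5. One analytic inequality

Let $[M:\mathbf Q]=2n$, so that $n$ is 2 or 4, and put $A=\sqrt{d_M}/(2\pi)^n$. Let $Z(s)=\sum N\mathfrak a^{-s}$, summed over any set of nonzero integral ideals of $M$ for which $Z(1/3)$ converges. Put
$$g(s)=s\,\Gamma(s)^nZ(s)A^{s-1}.$$

**Lemma 6.** *Let $\frac12<\sigma<1$. For each discriminant $k$ of a quadratic subfield of $M^+$, let*
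$$B_k\ge\max\bigl(L(1,\chi_k),\ (1-\sigma)(\log k)^2/8\bigr).$$
*Then*
$$L(1)^{n/2}\prod_kB_k\ \ge\ (1-\sigma)\bigl(g(\sigma)-g(1/3)\bigr).$$

*Proof.* We have $\zeta_M(s)=\zeta(s)L(s)^{n/2}\prod_kL(s,\chi_k)$. For real $s$ the factor $L(s)^{n/2}$ is non-negative: it is a square if $n=4$, and it is $|L(s,\chi)|^2$ for a quartic character $\chi$ if $n=2$.

If every $L(\sigma,\chi_k)$ is non-negative, put $\beta=\sigma$. Otherwise let $\beta\in(\sigma,1)$ be a zero of one of the $L(s,\chi_k)$. In both cases $\zeta_M(\beta)\le0$. Using (4) in the second case, the residue $\kappa$ of $\zeta_M$ at 1 satisfies
$$\frac{\kappa}{1-\beta}\le\frac{L(1)^{n/2}\prod_k B_k}{1-\sigma}.$$

Let $W$ be the $n$-fold multiplicative convolution of $e^{-x}$. It is positive and decreasing, with Mellin transform $\Gamma(s)^n$. Put $\theta(x)=\sum W(xN\mathfrak a/A)$, summed over all nonzero integral ideals of $M$. Hecke's integral formula is
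$$A^s\Gamma(s)^n\zeta_M(s)=\frac{A\kappa}{s(s-1)}+\int_1^\infty\theta(x)(x^s+x^{1-s})\frac{dx}x.$$
Let $\theta_0$ be the part of $\theta$ corresponding to $Z$. Taking $s=\beta$ and discarding positive terms gives
$$\frac{A\kappa}{1-\beta}\ge\beta\int_1^\infty\theta_0(x)x^{\beta-1}dx=\int_1^\infty(x^\beta-1)\,|\theta_0'(x)|\,dx\ge\int_0^\infty(x^\sigma-x^{1/3})\,|\theta_0'(x)|\,dx.$$
The last step holds because $x^\sigma-x^{1/3}$ is negative for $x<1$ and at most $x^\beta-1$ for $x\ge1$. Integrating by parts, the last integral equals $A\,(g(\sigma)-g(1/3))$. ∎

For five small discriminants we use the class number formula in place of $B(k)$:
$$L(1,\chi_k)\le0.431,\ 0.624,\ 0.761,\ 0.663,\ 1.017\quad\text{for }k=5,\ 8,\ 12,\ 13,\ 17.\tag{6}$$

## 6. The non-normal case

Put $D=dd'$, $e=\min(d,d')$ and $E=\max(d,d')$.

### Step 1. Bounding the pair

By Proposition 2, formula (3) and the conductor–discriminant formula,
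$$L(1)^2=\frac{4\pi^4\,4^{\omega(m)}}{Dm^2},\qquad A=\frac{(Dm)^2}{(2\pi)^4}.$$
Apply Lemma 6 with $\sigma=0.93$, using the ideals extended from ideals of $M^+$ of 2-power norm. Put $\varepsilon=g(1/3)/g(0.93)$. We obtain
$$(1-\varepsilon)\,Z(0.93)\,D^{0.86}\le2994\cdot\frac{4^{\omega(m)}}{m^{1.86}}\,B_dB_{d'}B_D.$$
The fraction is at most $2^{0.14}$, and it is at most 1 when $d$ is odd. So $m$ disappears: for $D\ge50000$ we have
$$D^{0.86}\le c\,B_dB_{d'}B_D,\tag{7}$$
with $c$ as follows.

| Case | $Z(s)$ | $\varepsilon\le$ | $c$ |
|---|---|---|---|
| (i) $d\equiv d'\equiv1\pmod 8$ | $(1-4^{-s})^{-4}$ | 0.046 | 870 |
| (ii) other odd $D$ | $(1-16^{-s})^{-2}$ | 0.008 | 2580 |
| (iii) $d=4p$ with $p$ odd | $(1-16^{-s})^{-1}$ | 0.005 | 3070 |
| (iv) $e=8$ | $(1-4^{-s})^{-2}$ | 0.012 | 1760 |

Put $\lambda=\log D$. If $D>10^9$, we may take every $B_k=\lambda^2/40$, and (7) fails. If $D\le10^9$, we may take $B_k=B(k)$. By the AM–GM inequality, the product $B_dB_{d'}B_D$ in cases (i), (ii), (iii) is then at most
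$$\lambda^3/32,\qquad\lambda(\lambda/2+2.82)^2/72,\qquad(\lambda+1.39)(\lambda+4.21)^2/384,$$
respectively. The ratio of $D^{0.86}$ to each of these increases with $D$, so one evaluation in each case gives
$$D<350000\ \text{ in (i)},\qquad D<200000\ \text{ in (ii)},\qquad D<150000\ \text{ in (iii)}.\tag{8}$$
Taking $B_e$ from (6) instead, (7) gives
$$E<12000,\ 10000,\ 6000,\ 7500,\ 7000\quad\text{for }e=5,\ 8,\ 12,\ 13,\ 17.\tag{9}$$
For $e=17$ we used (S) at $l=2$, which forces case (i).

### Step 2. Sieving the pairs

We apply (S) to the admissible pairs satisfying (8) and (9). For fixed $e$ this is an ordinary sieve: apart from small $E$, each prime that splits in $\mathbf Q(\sqrt e)$ removes the quadratic non-residues. For $e>100$, each of $2,3,5,7$ must split in both fields or in neither. So these discriminants can first be sorted into 16 classes, and compared only within a class.

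For example, take $e=89$. Then $E<3933$, and the primes $2,3,5$ force $E\equiv41$ or $89\pmod{120}$. This leaves 33 primes. Thirteen of them are squares modulo 11. Of these, only $1409,1721,2729,3041$ are squares modulo 17, and none of the four is a square modulo 89. So no pair survives.

Table 1 lists every admissible pair in range that satisfies (S) for all $l\le31$. The last column contains those removed by a larger prime, which is shown in brackets. The middle column contains the remaining **59 pairs**.

**Table 1.**

| $e$ | Remaining $E$ | $E$ removed by the prime $[l]$ |
|---|---|---|
| 5 | 29, 41, 44, 61, 76, 89, 101, 109, 124, 149, 181, 229, 236, 269, 389 | [41] 1901, 2764, 3389, 4349, 4409, 7324, 7516, 9661, 10789; [59] 1676, 7549, 9421; [61] 5801, 9221, 11069 |
| 8 | 17, 41, 73, 89, 113, 137, 193, 233, 281 | [41] 1409, 2753, 3761, 3889, 5153, 5441, 8513, 8689, 9433; [47] 4337, 6073, 6673 |
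| 12 | 13, 37, 61, 109, 157, 181 | [37] 829, 1093, 1741, 2677, 3301, 3613, 3877, 4261, 5437; [47] 1453, 2341, 2557 |
| 13 | 17, 29, 61, 157, 172, 181 | [43] 2053, 2617, 3877, 4156, 5308, 6124, 7309; [53] 2677, 3532; [61] 4813, 6172, 6373 |
| 17 | 89, 137, 257 | [43] 937, 2129, 2297, 2609, 2857, 3617, 4241, 4793, 5801, 6257, 6673; [47] 1993, 3041, 5521, 6553; [53] 2753, 5849 |
| 28 | 29, 37, 109, 277 | [37] 1213, 2053, 2437, 2797; [47] 4813 |
| 29 | 53, 109, 149, 716 | [53] 3389; [59] 3301, 3964; [67] 6269 |
| 37 | 268 | [41] 1621, 2269, 2293, 2557, 3004, 3061, 3292, 4621, 4909; [47] 1453, 3469, 3733; [53] 1516, 4789 |
| 41 | 449 | [37] 1289, 1361, 4241; [43] 4049 |
| 44 | 53, 389 | [37] 1901, 2381, 3389; [43] 1061, 2069 |
| 53 | 149 | [37] 2909 |
| 61 | 76, 109 | [41] 796, 2284 |
| 73 | 97 | [41] 3673, 4153 |
| 76 | 229, 349 | |
| 97 | 313 | [43] 2953; [47] 3457 |
| 109 | 421 | |
| 113 | | [41] 2753 |
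| 137 | | [59] 2297 |

### Step 3. From pairs to fields

Order each remaining pair as $(u,v)$ with $v$ odd, as in Table 2. One of $K,K^r$ has real subfield $\mathbf Q(\sqrt u)$, and this field has CM class number one. Indeed, if it is $K^r$, then $d=v$ is odd and Lemma 4 applies.

Choose one prime $l$ with $\chi_u(l)=-1$ and $\chi_v(l)=1$. By (5), the field is isomorphic to $\mathbf Q(\sqrt{-\delta})$, where
$$\delta=4l-\Bigl(\frac{x+w\sqrt u}2\Bigr)^2,\qquad x,w\ge1,\quad x\equiv uw\pmod 2,\quad x+w\sqrt u<4\sqrt l.$$
Moreover
$$N\delta=\Bigl(4l+\frac{x^2-uw^2}4\Bigr)^2-4lx^2$$
must be $v$ times a square.

Table 2 lists $N\delta$ for **all** such $(x,w)$, ordered first by $w$ and then by $x$. An entry is bold or starred exactly when it is a square times one of the $v$ in its row.

**Table 2.**

| $u$ | $l$ | $v$ | $N\delta$ |
|---|---|---|---|
| 5 | 2 | 41, 89 | **41**, 9 |
| 5 | 3 | 61, 109, 181, 229 | **109**, **61**, 16 |
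| 5 | 7 | 29, 149, 389 | 701, 589, **389**, **149**, **464**, 281, 16, **261**, 109 |
| 13 | 2 | 17 | **17** |
| 13 | 5 | 29, 61, 181 | 269, **181**, **29** |
| 17 | 5 | 89 | 236, 144 |
| 29 | 3 | 109 | 13 |
| 53 | 5 | 29 | **29** |
| 97 | 19 | 73 | **2628**, 2232, 1464, 372 |
| 101 | 11 | 5 | 317, **45** |
| 109 | 13 | 61 | 573, 261 |
| 137 | 13 | 17 | **272** |
| 149 | 13 | 29, 53 | 173 |
| 157 | 23 | 13 | 2717, **2197**, 1181 |
| 257 | 19 | 17 | **68** |
| 269 | 19 | 5 | **5** |
| 313 | 31 | 97 | 1992, 1188 |
| 421 | 29 | 109 | 5 |
| 449 | 31 | 41 | 20 |
| 8 | 3 | 73, 193 | **73**, 4 |
| 8 | 5 | 41, 89, 281 | **281**, **164**, 9, **89** |
| 8 | 11 | 113, 137 | 1673, 1412, **1017**, **548**, 89, 1193, 896, 441, 553, 196 |
| 8 | 13 | 17, 233 | 2393, 2084, 1609, 1028, **425**, 1817, 1472, 937, **272**, 1017, **612**, **233** |
| 12 | 5 | 61, 109, 181 | **244**, 121, 1 |
| 12 | 7 | 37 | 564, 393, **148**, 177 |
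| 12 | 17 | 13, 157 | 4084, 3673, 3028, 2209, **1300**, 409, 2977, **2512**, 1777, **832**, 1492, 937, **52**, 169 |
| 28 | 5 | 109 | 116 |
| 28 | 11 | 37 | 1268, 977, 532, 113 |
| 28 | 13 | 29, 277 | 1908, 1569, 1044\*, 393, 417 |
| 44 | 13 | 53 | 1556, 1193, 628 |
| 44 | 17 | 389 | 3092, 2633, 1908, 977, 353 |
| 44 | 29 | 5 | 10772, 10025, **8820**, 7217, 5300, 3177, 980\*, 4865, **3920**, 2385, **320** |
| 76 | 11 | 5, 229 | **500**, 137 |
| 76 | 13 | 61 | 948, 537 |
| 76 | 23 | 349 | 5108, 4457, 3412, 2033, 404 |
| 124 | 19 | 5 | 1812, 1185, 180\* |
| 172 | 23 | 13 | 2132, 1337, **52** |
| 236 | 19 | 5 | **20** |
| 268 | 41 | 37 | 8948, 7577, 5332, 2273 |
| 716 | 53 | 29 | 308 |

The starred entries have $\delta=6(6-\sqrt7)$, $14(4-\sqrt{11})$ and $6(6-\sqrt{31})$. The primes $3$, $7$ and $3$, respectively, split in the real subfield and ramify in the quartic field. This contradicts Proposition 2(b).

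There remain 39 bold entries: 17 with $u$ odd, 10 with $u=8$, and 12 with $u$ four times an odd prime. So either $K$ is one of these 39 fields, or $d'=u$ and $K^r$ is one of them.

In the second case $u$ is odd or 8, since only one prime ramifies in $F^r$. If $u=8$, then $K^r/F^r$ is unramified above 2 by Proposition 2(a). This excludes the entries 164, 548 and 612, for which
$$-\delta/2=-7+2\sqrt2,\qquad-13+4\sqrt2,\qquad-15+6\sqrt2.$$
Indeed, none of these is a square modulo 4, since the odd squares in $\mathbf Z[\sqrt2]$ are $1$ and $3+2\sqrt2$ modulo 4.

As $K^r$ determines $K$, there are at most $39+17+7=63$ non-normal fields.

## 7. The cyclic case

A prime ramified in $F$ is now totally ramified in $K$. By Lemma 1(b) there is only one such prime, so $d$ is 8 or a prime $\equiv1\pmod4$. By the same lemma, all other ramified primes are inert in $F$.

Hence $K$ belongs to an odd character $\chi=\psi\chi_s$ of the following form.

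* The character $\psi$ is quartic, of conductor $f_0=d$ if $d$ is odd and $f_0=16$ if $d=8$.
* The integer $s$ is 1 or a fundamental discriminant whose prime factors are inert in $F$.

Oddness requires $s>0$ if $d\equiv5\pmod8$, and $s<0$ if $d\equiv1\pmod8$. If $d=8$, the sign of $s$ determines $\psi$ up to conjugation. Thus $(d,s)$ determines $K$. Its conductor is $f=f_0|s|$, and $h^-=2^{\omega(s)}$.

**Lemma 7.** *If $l$ is a prime with $\chi(l)=1$, then $16\,l>2f+d$.*

*Proof.* Lemma 3 applies with $n=l$ and $\tau$ integral. Taking traces gives
$$16\,l=x^2+dw^2+2\operatorname{Tr}\delta.$$
The element $\delta=-(\tau-\bar\tau)^2$ lies in $\mathfrak d$. This ideal is Galois-stable of norm $f^2/d$, so it equals $(f/\sqrt d)$. Since $(1/\sqrt d)$ is the inverse different of $F$, the positive integer $\operatorname{Tr}\delta$ is divisible by $f$. ∎

Apply Lemma 6 with $\sigma=0.8$ and $Z=1$. Here $A=f\sqrt d/(4\pi^2)$ and $L(1)=2\pi^2h^-/f$, so
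$$H(A):=1.084A^{0.8}-2.393A^{1/3}\ \le\ 2.5\cdot2^{\omega(s)}B_d\sqrt d.\tag{10}$$

We have $H(yA)\ge y^{0.8}H(A)$ for $y\ge1$, and $3^{0.8}>2$. So once (10) fails, it still fails if $|s|$ increases with $\omega(s)$ fixed. It also still fails if $|s|$ is at least tripled while $\omega(s)$ increases by one.

For $d>6000$, take $B_d=(\log d)^2/16$. Then (10) fails for $|s|=1$, and hence for every $s$. For $d\le6000$, take $B_d=B(d)$, or the value in (6) when $d\le17$. For example, when $d=5$, inequality (10) gives $|s|<65,\ 112,\ 212,\ 430$ for $\omega(s)=1,2,3,4$.

Table 3 contains every pair $(d,s)$ allowed by (10), together with a few borderline pairs and the pair $(5,1)$ of $\mathbf Q(\zeta_5)$. Each subscript is a prime $l$ with $\chi(l)=1$ and $16\,l\le2f+d$. By Lemma 7, it eliminates that pair.

**Table 3.** Pairs with $d<100$:

| $d$ | Remaining $s$ | Eliminated $s$ |
|---|---|---|
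| 5 | 1, 8, 12, 13, 17, 21, 24, 28 | $37_{11},\,53_{11},\,56_{11},\,69_{11},\,92_{11},\,104_{11},\,156_{29},\,168_{11},\,204_{19}$ |
| 8 | 1, −3, 5 | $-11_7,\,13_{17},\,-15_7,\,-19_{17},\,33_{17},\,-39_7$ |
| 13 | 1, 5, 8 | $28_3,\,40_3,\,44_{17},\,56_{17}$ |
| 17 | −7, −15 | $-3_2,\,-11_2,\,-23_{13},\,-31_{43},\,-35_2,\,-55_{13}$ |
| 29 | 1 | $8_5,\,12_5,\,17_5,\,24_{13},\,33_5,\,44_7$ |
| 37 | 1 | $5_3,\,8_3,\,13_{11},\,17_3$ |
| 41 | | $-3_2,\,-7_5,\,-11_2,\,-19_2,\,-39_{59},\,-51_2$ |
| 53 | 1 | $5_7,\,8_{11},\,12_7,\,24_7,\,60_{29}$ |
| 61 | 1 | $8_3$ |
| 73 | | $-7_2,\,-11_{19},\,-35_{19}$ |
| 89 | | $-3_5,\,-7_2,\,-39_2$ |
| 97 | | $-7_3,\,-35_2$ |

Pairs with $d>100$, all of which are eliminated:

| $s$ | $d$ |
|---|---|
| 1 | $101_5$, $109_3$, $149_5$, $157_{11}$, $173_{23}$, $181_3$, $197_{23}$, $229_3$, $269_5$, $277_3$, $293_{17}$, $317_{11}$, $349_{19}$, $373_{29}$, $389_5$, $397_{11}$, $421_3$, $461_5$, $509_{17}$ |
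| −3 | $113_7$, $137_2$, $233_{19}$, $257_{29}$, $281_5$, $353_{23}$, $401_2$, $449_2$, $521_2$, $569_2$, $593_{17}$, $617_{11}$, $641_2$, $761_2$, $809_2$, $857_2$, $881_5$, $929_2$, $953_2$, $977_2$, $1049_5$, $1097_{17}$ |
| 5 | $157_3$, $173_{13}$ |
| −7 | $241_3$, $257_2$, $313_{11}$ |
| 8 | $101_{13}$ |
| 12 | $101_{17}$, $149_7$ |
| −15 | $113_2$, $137_7$, $233_2$, $257_2$, $353_2$ |

Twenty pairs remain, so there are at most 20 cyclic fields.

We have shown that at most 63 non-normal and at most 20 cyclic quartic CM fields have CM class number one. The examples of [BS] attain both bounds, which proves the theorem. ∎
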